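\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\newcommand{\cod}{\operatorname{cod}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\newtheorem*{corE}{Corollary E}
\numberwithin{equation}{section}

\begin{document}

\title[Character kernels and chief factors]{Character kernels, defect groups and chief factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be an irreducible character of a finite group $G$ and let $D$ be a defect group of its $p$-block. Suppose that $\Ker\chi$ acts nontrivially on a chief factor that is nonabelian or on which $D$ has a nontrivial fixed point. We show that some $\psi\in\Irr(G)$ satisfies $\Ker\psi<\Ker\chi$, $\psi(1)\geq2\chi(1)$ and $\psi(1)_p\leq\chi(1)_p$. This strengthens theorems of Broline--Garrison and Moret\'o--Rizo, and for characters of $p'$-degree the hypothesis is optimal. If $\Ker\chi$ is not $p$-nilpotent, we find $\psi$ in the block of $\chi$, without using the classification of finite simple groups.
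\end{abstract}

\maketitle

\section{Introduction}

Throughout, groups are finite and $p$ is a prime. We write $n_p$ for the $p$-part of a positive integer $n$, $\Irr_{p'}(G)$ for the set of irreducible characters of $G$ whose degree is prime to $p$, and $\Sol(G)$ for the solvable radical of $G$.

Broline and Garrison proved that an irreducible character whose kernel is not contained in the Fitting subgroup $F(G)$ can be replaced by one with larger degree and smaller kernel (Theorem 12.19 of \cite{isa}). Moret\'o and Rizo (Theorem A of \cite{mr}) proved that this can be done inside $\Irr_{p'}(G)$, provided that the kernel is not contained in $O_{p',p}(\Sol(G))$. Their theorem says nothing about solvable $p$-nilpotent groups, and it does not reduce to the Broline--Garrison theorem when $p$ does not divide $|G|$. In this paper we find the subgroup that plays the role of $F(G)$ in this problem, and we remove the restriction on the degree.

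Let $D$ be a $p$-subgroup of $G$. We call a chief factor $V$ of $G$ \emph{$D$-relevant} if $V$ is nonabelian or $C_V(D)>1$, and we put
$$
F_D(G)=\bigcap_{V\ D\text{-relevant}}C_G(V).
$$
(An empty intersection is $G$.) Every chief factor of order divisible by $p$ is $D$-relevant. The descriptions of $F(G)$ and $O_{p',p}(G)$ by centralizers of chief factors (III.4.3 and VI.5.4 of \cite{hup}) therefore give
$$
F(G)=F_1(G)\leq F_D(G)\leq O_{p',p}(\Sol(G)).
$$
We can now state the main theorem.

\begin{thmA}
Let $\chi\in\Irr(G)$ lie in a $p$-block $B$ with defect group $D$, and let $K=\Ker\chi$. If $K\not\leq F_D(G)$, then there is $\psi\in\Irr(G)$ such that
\begin{enumerate}[\rm(i)]
\item $\Ker\psi<K$;
\item $\psi(1)_p\leq\chi(1)_p$;
\item $\psi(1)\geq\ell\chi(1)$ for some prime divisor $\ell\neq p$ of $|K|$.
\end{enumerate}
If $K$ is not $p$-nilpotent, then $\psi$ can be chosen in $B$.
\end{thmA}

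Taking $p\nmid|G|$ gives the Broline--Garrison theorem quoted above, and also shows that the last assertion needs its hypothesis. Equality holds in (iii) for the principal character of a Frobenius group with abelian $p$-kernel and complement of order $\ell$. If $\chi$ has $p'$-degree, then $D$ is a Sylow subgroup and $\psi$ has $p'$-degree too. So Theorem A contains the Moret\'o--Rizo theorem, and it yields the following.

\begin{corB}
Let $P\in\Syl_p(G)$, $\chi\in\Irr_{p'}(G)$ and $K=\Ker\chi$. Suppose that $K$ is minimal among the kernels of the members of $\Irr_{p'}(G)$, or that $\chi(1)$ exceeds half the largest of their degrees. Then $K\leq F_P(G)$. In particular, $K$ is solvable and $p$-nilpotent, and $N_K(P)$ is nilpotent.
\end{corB}

The gain can be arbitrarily large. Let $H$ be any solvable $p$-nilpotent group with $O_p(H)=1$, let $P\in\Syl_p(H)$, and let $W$ be the permutation module on the cosets of $P$ over $\mathbb F_q$, for a prime $q\nmid p|H|$. Then $W$ is faithful, and it is a direct sum of simple modules on each of which $P$ fixes a nonzero vector. For $G=W\rtimes H$ we get $F_P(G)=W$, whereas $O_{p',p}(\Sol(G))=G$.

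In fact, Corollary B says everything that can be said in general about $K$ and the automorphisms induced on it by $G$.

\begin{thmC}
Let $P\in\Syl_p(G)$ and $K\trianglelefteq G$. Then $K\leq F_P(G)$ if and only if there is a semidirect product $\Gamma=M\rtimes G$ with $[M,K]=1$ such that $K$ is a minimal member of $\{\Ker\psi\mid\psi\in\Irr_{p'}(\Gamma)\}$.
\end{thmC}

We use the classification of finite simple groups only when $K$ is $p$-nilpotent and nonsolvable. For $p=2$ the odd order theorem excludes this case. The next result needs neither of them.

\begin{corD}
If $O_{p',p}(G)=1$, then every $p$-block of $G$ contains a faithful irreducible character of height zero.
\end{corD}

Corollary B of \cite{mr} states that a group with trivial solvable radical has a faithful irreducible character of $p'$-degree, and its authors point out that they have no proof avoiding the classification. Corollary D gives such a proof when $O_{p'}(G)=1$, and hence, by the odd order theorem, for all these groups when $p=2$.

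We give two further applications. The first sharpens Corollary C of \cite{mr}, which concerns the codegrees $\cod(\chi)=|G:\Ker\chi|/\chi(1)$ and has $O_{p',p}(\Sol(G))$ in place of $F_P(G)$.

\begin{corE}
Let $P\in\Syl_p(G)$.
\begin{enumerate}[\rm(a)]
\item If $\cod(\chi)_p\leq p^a$ for all $\chi\in\Irr_{p'}(G)$, then $|G:F_P(G)|_p\leq p^a$.
\item If $G$ is solvable and the members of $\Irr_{p'}(G)$ have exactly $n$ different degrees, then $N_G(P)$ has Fitting height at most $2n-1$.
\end{enumerate}
\end{corE}

Several other papers are close to this one. Isaacs \cite{isa09} studied kernels of characters of nearly maximal degree, with no prime involved, and the idea of looking for a degree ratio as in (iii) comes from there. Murai \cite{mur} proved that several normal subgroups attached to the kernels of the height zero characters of a block are $p$-nilpotent, and we claim no priority for conclusions of that type in height zero. Relative versions of the Broline--Garrison theorem are due to Isaacs and Knutson \cite{ik} and, for the $B_\pi$-characters of $\pi$-separable groups, to Dastouri \cite{das}. For the intersection of the kernels of all the members of $\Irr_{p'}(G)$, see Theorem 6.1 of \cite{ns}, which extends a theorem of Berkovich. For earlier work on $p'$-degrees in $p$-solvable groups, see \cite{in}.

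\section{Proof of Theorem A}

We say that $\psi$ \emph{improves} $\chi$ if (i), (ii) and (iii) of Theorem A hold. We deal first with kernels that are not $p$-nilpotent, and then with those that are. The same two lemmas control kernels and degrees in both cases.

We write $G_\gamma$ for the inertia group of a character $\gamma$ of a normal subgroup. The construction in the first lemma is a variant of the one used for nonabelian $V$ in Theorem 2.3 of \cite{mr}.

\begin{lem}\label{twist}
Let $\chi\in\Irr(G)$ and $K=\Ker\chi$. Let $V\leq K$ be a minimal normal subgroup of $G$ with $[V,K]>1$. Let $1_V\neq\gamma\in\Irr(V)$ and $T=G_\gamma$. Suppose that $\gamma$ has an extension $\hat\gamma\in\Irr(T)$, and that there is $C\trianglelefteq G$ with $C\leq\Ker\hat\gamma$ and $C_G(V)\leq VC$. Put $m=\gamma(1)|K:K\cap T|$.

Then $m>1$, and for every irreducible constituent $\varphi$ of $\chi_T$ the character $\psi=(\hat\gamma\varphi)^G$ is irreducible and satisfies
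$$
\psi(1)\geq m\chi(1)\quad\text{and}\quad\Ker\psi=K\cap C<K.
$$
\end{lem}

\begin{proof}
Since $[V,K]=V$, no nonprincipal linear character of $V$ is $K$-invariant. Thus $m>1$. As $V\leq K\cap T\leq\Ker\varphi$, the character $\psi$ is irreducible by Gallagher's theorem and the Clifford correspondence (Corollary 6.17 and Theorem 6.11 of \cite{isa}). Since $TK/K\cong T/(K\cap T)$, the character $\varphi$ is the restriction of an irreducible constituent of $\chi_{TK}$. Hence $\chi(1)\leq|G:TK|\varphi(1)$, and
$$
\psi(1)=\gamma(1)\,|TK:T|\,|G:TK|\,\varphi(1)\geq m\chi(1).
$$

Let $J=\Ker\psi$. Neither $J$ nor $C$ contains $V$, so $J\cap V=C\cap V=1$. In particular, $J\leq C_G(V)\leq VC$. Because $C\leq\Ker\hat\gamma$, the characters $\psi_C$ and $\chi_C$ have a common irreducible constituent. By Clifford's theorem they have the same irreducible constituents, and so $J\cap C=K\cap C$. It follows that
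$$
K\cap C\leq J\cap K\leq K\cap VC=V(K\cap C),
$$
and Dedekind's law gives $J\cap K=K\cap C$. Therefore $[J,K]\leq C$. Now $JC/C$ is a $G$-invariant subgroup of $VC/C$ that is centralized by $K$, and $VC/C$ is $G$-isomorphic to $V$. Since $C_V(K)=1$, we get $J\leq C$. Thus $J=K\cap C<K$.
\end{proof}

If $V$ is abelian and $G=V\rtimes U$, then $\hat\gamma$ and $C$ exist for every $\gamma$. Indeed, we may take
\begin{equation}\label{split}
C=C_U(V),\qquad \hat\gamma(vu)=\gamma(v)\quad(v\in V,\ u\in U_\gamma),
\end{equation}
and then $C_G(V)=V\times C$.

The second lemma uses induction from a Sylow normalizer, a device that goes back to the Broline--Garrison theorem.

\begin{lem}\label{up}
Let $N\leq K$ be normal subgroups of $G$, let $R$ be a Sylow subgroup of $N$, and let $N_G(R)\leq H\leq G$. Let $\xi\in\Irr(H)$ with $\Ker\xi<K\cap H$. Then every irreducible constituent $\psi$ of $\xi^G$ satisfies $\psi(1)\geq\xi(1)$ and $\Ker\psi<K$.
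\end{lem}

\begin{proof}
Let $J=\Ker\psi$. Since $\xi$ is a constituent of $\psi_H$, we have $\psi(1)\geq\xi(1)$ and $J\cap H\leq\Ker\xi<K\cap H$. In particular, $J\neq K$. As $[J,R]\leq J\cap N$, the group $J$ normalizes $(J\cap N)R$, which has $R$ as a Sylow subgroup. The Frattini argument gives $J=(J\cap N)N_J(R)\leq N(J\cap H)\leq K$.
\end{proof}

Next we fix our notation for blocks, following Chapter 3 of \cite{nav}. Let $\cO$ be the localization of the ring of algebraic integers at a maximal ideal containing $p$. Congruences are modulo the maximal ideal of $\cO$. For $\Omega\subseteq G$, let $\Omega^+\in\mathbb ZG$ be the sum of its elements. Two irreducible characters $\chi$ and $\psi$ lie in the same block if and only if their central characters satisfy $\omega_\chi(\cC^+)\equiv\omega_\psi(\cC^+)$ for all classes $\cC$. The central idempotent of a block $B$ is
$$
e_B=\sum_{\cC}a_{\cC}\,\cC^+,\qquad a_{\cC}\in\cO,
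$$
where $\cC$ runs over the $p$-regular classes (Corollary 3.8 of \cite{nav}). For any character $\Theta$ of $G$,
$$
\Theta(e_B)=\sum_{\psi\in\Irr(B)}[\Theta,\psi]\psi(1).
$$
Hence, if $n$ is a positive integer and $\Theta(e_B)/n$ is a unit of $\cO$, then $\Theta$ has a constituent $\psi\in\Irr(B)$ with $\psi(1)_p\leq n_p$.

Part (c) of the following lemma is a form of a standard fact on induced blocks (see Chapter 6 of \cite{nav}).

\begin{lem}\label{block}
Let $\chi\in\Irr(B)$ and let $Q$ be a $p$-subgroup of $\Ker\chi$.
\begin{enumerate}[\rm(a)]
\item If a class $\cC$ does not meet $C_G(Q)$, then $\omega_\chi(\cC^+)\equiv0$.
\item Let $\eta$ be a character of $G$ of $p'$-degree such that $\eta(x)\equiv\eta(1)$ for all $p$-regular $x\in C_G(Q)$. Then $\chi\eta$ has a constituent $\psi\in\Irr(B)$ with $\psi(1)_p\leq\chi(1)_p$.
\item Let $QC_G(Q)\leq H\leq G$. Suppose that $\theta=\chi_H$ is irreducible and that $\xi\in\Irr(H)$ lies in the block of $\theta$. Then $\xi^G$ has a constituent $\psi\in\Irr(B)$ with $\psi(1)_p\leq\xi^G(1)_p$.
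\end{enumerate}
\end{lem}

\begin{proof}
Let $\cX$ be a representation affording $\chi$. Suppose that $\Omega\subseteq G\setminus C_G(Q)$ is invariant under conjugation by $Q$, and that $\cX(\Omega^+)$ is a scalar matrix $cI$. The $Q$-orbits on $\Omega$ have size divisible by $p$, and $\cX$ is constant on each of them. So $cI=p\cX(u)$ for some $u\in\mathbb ZG$. The eigenvalues of $\cX(u)$ are algebraic integers, whence $c\equiv0$. Taking $\Omega=\cC$ proves (a).

For (b), choose $x_{\cC}\in\cC$ for each $p$-regular class $\cC$. By (a) and the hypothesis on $\eta$,
$$
\frac{(\chi\eta)(e_B)}{\chi(1)}=\sum_{\cC}a_{\cC}\,\omega_\chi(\cC^+)\,\eta(x_{\cC})\equiv\eta(1)\,\omega_\chi(e_B)=\eta(1)\not\equiv0.
$$

For (c), we take $\Omega=\cC\setminus H$ in the first paragraph and obtain
$$
\omega_\chi(\cC^+)\equiv\omega_\theta((\cC\cap H)^+)\equiv\omega_\xi((\cC\cap H)^+).
$$
The induction formula gives $\xi^G(\cC^+)=|G:H|\,\xi((\cC\cap H)^+)$. Therefore
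$$
\frac{\xi^G(e_B)}{\xi^G(1)}=\sum_{\cC}a_{\cC}\,\omega_\xi((\cC\cap H)^+)\equiv\omega_\chi(e_B)=1.
$$
In both cases the remark before the lemma applies.
\end{proof}

For $p=2$ we shall use real characters. The real extension in the next proof is due to Navarro and Tiep \cite{nt}; we include the short argument.

\begin{lem}\label{two}
Let $p=2$. Let $V$ be a nonabelian minimal normal subgroup of $G$ of even order, and let $Q\in\Syl_2(V)$. Then some $1_V\neq\gamma\in\Irr(V)$ has an extension $\hat\gamma$ to $G_\gamma$ such that $C_G(V)\leq\Ker\hat\gamma$ and $\hat\gamma^G(x)\equiv1$ for every $x\in C_G(Q)$ of odd order. In particular, $\hat\gamma^G(1)$ is odd.
\end{lem}

\begin{proof}
The sum of the squares of the irreducible degrees of $V$ is even, so $|\Irr_{2'}(V)|$ is even. Let $P\in\Syl_2(G)$ and let $\sigma$ be complex conjugation. The $2$-group $P\times\langle\sigma\rangle$ acts on $\Irr_{2'}(V)$ and fixes $1_V$, so it fixes another character $\gamma$. Then $T=G_\gamma$ has odd index in $G$.

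Being real of odd degree, $\gamma$ has Frobenius--Schur indicator $1$ and is afforded by a real representation $\cY$. For $t\in T$ there is an invertible real matrix $M_t$, unique up to a real scalar, such that $\cY(tvt^{-1})=M_t\cY(v)M_t^{-1}$ for all $v\in V$. As $\gamma(1)$ is odd, exactly one choice has determinant $1$, and with this choice $t\mapsto M_t$ is a representation of $T$. It is trivial on $C_G(V)$, and it extends $\cY$ because $V$ is perfect. Let $\hat\gamma$ be its character.

We recall that a real irreducible character $\alpha$ of odd degree of any group lies in the principal $2$-block. Indeed, pairing each element with its inverse shows that the sum of the values of $\alpha$ on the elements of odd order is congruent to $\alpha(1)$. This sum is therefore nonzero, and Theorem 3.19 of \cite{nav} applies.

Let $x\in G$ have odd order and centralize some Sylow $2$-subgroup of $V$, and put $L=V\langle x\rangle$. Since $|L:C_L(x)|$ is odd, every irreducible character $\alpha$ in the principal block of $L$ satisfies $\alpha(x)/\alpha(1)\equiv1$. As $\gamma$ is in the principal block of $V$, some such $\alpha$ lies over $\gamma$ (Theorem 9.4 of \cite{nav}). This $\alpha$ is induced from $L_\gamma\trianglelefteq L$ and does not vanish at $x$. Hence $x\in T$. Now $\hat\gamma_L$ is real and irreducible of odd degree, so it lies in the principal block of $L$, and $\hat\gamma(x)\equiv1$.

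If $x\in C_G(Q)$ has odd order, the previous paragraph applies to all the $G$-conjugates of $x$. Thus $\hat\gamma^G(x)\equiv|G:T|\equiv1$.
\end{proof}

We can now prove the last assertion of Theorem A.

\begin{thm}\label{nonnil}
Let $B$ be a $p$-block of $G$ and let $\chi\in\Irr(B)$. If $K=\Ker\chi$ is not $p$-nilpotent, then some $\psi\in\Irr(B)$ improves $\chi$.
\end{thm}

\begin{proof}
We use induction on $|G|$. Let $V\leq K$ be a minimal normal subgroup of $G$. Each block of $G/V$ is contained in a block of $G$, so by induction we may assume that $K/V$ is $p$-nilpotent. Then $p$ divides $|V|$.

Suppose first that $V$ is nonabelian and $p$ is odd. Let $Q\in\Syl_p(V)$, let $Z>1$ be the center of the Thompson subgroup of $Q$, and let $H=N_G(Z)$. Then $N_G(Q)\leq H<G$ and $G=VH$. So $\chi_H$ is irreducible and $|G:H|=|V:V\cap H|$ is prime to $p$. The Glauberman--Thompson theorem (Theorem 8.3.1 of \cite{gor}) says that, for odd $p$, the group $V$ is $p$-nilpotent if $N_V(Z)$ is. Hence $N_V(Z)$ is not $p$-nilpotent, and neither is $K\cap H=\Ker\chi_H$. By induction, some $\xi$ in the block of $\chi_H$ improves $\chi_H$. By Lemma \ref{block}(c), applied with the $p$-subgroup $Z$, the character $\xi^G$ has a constituent $\psi\in\Irr(B)$ with $\psi(1)_p\leq\xi(1)_p\leq\chi(1)_p$. By Lemma \ref{up}, $\psi$ improves $\chi$.

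In the remaining cases, we claim that the hypotheses of Lemma \ref{twist} can be met in such a way that $\eta=\hat\gamma^G$ satisfies the hypotheses of Lemma \ref{block}(b) with $Q\in\Syl_p(V)$. If $V$ is nonabelian and $p=2$, this is Lemma \ref{two}, with $C=C_G(V)$.

Suppose that $V$ is an abelian $p$-group. Let $N/V$ be the normal $p$-complement of $K/V$. By the Schur--Zassenhaus theorem, $N=V\rtimes R$ and $G=VU$, where $U=N_G(R)$. If $R$ centralized $V$, it would be a normal $p$-complement of $K$. So $[V,K]>1$, and $C_V(R)=C_V(N)$ is a proper $G$-invariant subgroup of $V$. Thus $U\cap V=C_V(R)=1$. A Sylow $p$-subgroup of $G$ fixes some nonprincipal member $\gamma$ of the $p$-group $\Irr(V)$. Take $\hat\gamma$ and $C$ as in \eqref{split}. Then $\eta$ has $p'$-degree, and the $p$-regular elements of $C_G(V)=V\times C$ lie in $C\leq\Ker\eta$. This proves the claim.

Write $T=G_\gamma$. By Lemma \ref{block}(b), $\chi\eta=(\hat\gamma\chi_T)^G$ has a constituent $\psi\in\Irr(B)$ with $\psi(1)_p\leq\chi(1)_p$. This $\psi$ is one of the characters $(\hat\gamma\varphi)^G$ of Lemma \ref{twist}. So $\Ker\psi<K$ and $\psi(1)\geq m\chi(1)$, where $m=\gamma(1)|K:K\cap T|>1$. The prime divisors of $m$ divide $|K|$, and they differ from $p$ because $m$ divides $\eta(1)$. Hence $\psi$ improves $\chi$.
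\end{proof}

The defect group enters through the following facts, for which we claim no novelty.

\begin{lem}\label{defect}
Let $\chi\in\Irr(G)$ lie in a block with defect group $D$, and let $K=\Ker\chi$.
\begin{enumerate}[\rm(a)]
\item $D\cap K\in\Syl_p(K)$.
\item If $D\leq T\leq G$, then $\chi_T$ has an irreducible constituent $\varphi$ such that $(|G:T|\varphi(1))_p\leq\chi(1)_p$.
\end{enumerate}
\end{lem}

\begin{proof}
Taking a defect class of the block (Chapter 4 of \cite{nav}), we find a class $\cC$ and $x\in\cC$ with $\omega_\chi(\cC^+)\not\equiv0$ and $D\in\Syl_p(C_G(x))$. By Lemma \ref{block}(a), $C_K(x)$ contains a Sylow $p$-subgroup of $K$. Since $C_K(x)\trianglelefteq C_G(x)$, we have $D\cap K\in\Syl_p(C_K(x))$, and (a) follows.

Let $\cX$ afford $\chi$, and let $u\in\mathbb ZG$ be the sum of the distinct $T$-conjugates of $x$. The eigenvalues of $\cX(u)$ are algebraic integers, and its generalized eigenspaces are $T$-submodules. Hence $\chi(u)=\sum_\varphi c_\varphi\varphi(1)$, where $\varphi$ runs over the irreducible constituents of $\chi_T$ and the $c_\varphi$ are algebraic integers. Also $\chi(u)=|T:C_T(x)|\chi(x)$. Therefore
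$$
\sum_\varphi c_\varphi\,\frac{|G:T|\varphi(1)}{\chi(1)}=|C_G(x):C_T(x)|\,\omega_\chi(\cC^+).
$$
The right side is a unit of $\cO$, since $D\leq C_T(x)$. So one of the fractions on the left does not lie in $p\cO$, which proves (b).
\end{proof}

The next result is the only one in this paper that depends on the classification.

\begin{lem}\label{simple}
Let $V$ be a nonabelian minimal normal subgroup of $G$. Then some nonlinear $\gamma\in\Irr(V)$ has an extension to $G$ whose kernel contains $C_G(V)$.
\end{lem}

\begin{proof}
By Theorems 2--4 and Lemma 5 of \cite{bclp}, a nonabelian minimal normal subgroup of any group has a nonlinear irreducible character that extends to the whole group. Apply this to the image of $V$ in $G/C_G(V)$.
\end{proof}

Theorem A follows from Theorem \ref{nonnil} and the following result.

\begin{thm}\label{nil}
Let $\chi\in\Irr(G)$ lie in a block with defect group $D$. If $K=\Ker\chi$ is $p$-nilpotent and $K\not\leq F_D(G)$, then some $\psi\in\Irr(G)$ improves $\chi$.
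\end{thm}

\begin{proof}
Suppose first that $K$ is not solvable. Then $G$ has a nonabelian chief factor $X/Y$ with $X\leq K$, and this factor is a $p'$-group. Let $\hat\gamma\in\Irr(G/Y)$ be an extension given by Lemma \ref{simple}. Its degree is greater than $1$ and divides $|X/Y|$. By Lemma \ref{twist}, applied in $G/Y$, the character $\hat\gamma\chi$ improves $\chi$.

Assume now that $K$ is solvable. By hypothesis, $K$ acts nontrivially on a $D$-relevant chief factor $V$. Since $K$ centralizes the chief factors above it, the Jordan--H\"older theorem allows us to take $V=X/Y$ with $X\leq K$. Then $V$ is abelian, so $C_V(D)>1$. Moreover, $V$ is a $p'$-group, because a $p$-nilpotent normal subgroup centralizes every chief factor that is a $p$-group.

Let $E=C_K(V)$, so that $X\leq E<K$. Choose a chief factor $N/E$ of $G$ with $N\leq K$. It is an $r$-group for some prime $r$. Since $N\trianglelefteq G$ acts nontrivially on $V$, we have $C_V(N)=1$ and $[V,N]=V$. If $r=p$, then $N=E(D\cap N)$ by Lemma \ref{defect}(a), and $C_V(D)\leq C_V(N)=1$, which is false. So $r\neq p$. As $D$ acts coprimely on the normal $p$-complement of $N$, it normalizes some $R\in\Syl_r(N)$. From $N=ER$ we get
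$$
C_V(R)=1\quad\text{and}\quad[V,R]=V.
$$
In particular, $r$ does not divide $|V|$.

We use bars for images in $\bar G=G/Y$, and we view $\chi$ as a character of $\bar G$. Let $U=N_{\bar G}(\bar R)$ and $H=VU$. Then $\bar D\leq U$. Since $[U\cap V,\bar R]\leq V\cap\bar R=1$, we have $U\cap V=1$, so $H=V\rtimes U$. The Frattini argument gives $\bar G=\bar NU=\bar EU$. As $\bar E$ centralizes $V$ and lies in the kernel of $\chi$, it follows that $V$ is a minimal normal subgroup of $H$ and that $\chi_H$ is irreducible. The kernel $\bar K\cap H$ of $\chi_H$ contains $V\bar R$, so it does not centralize $V$.

By coprime action, $V=C_V(D)\times[V,D]$. Hence there is a $D$-invariant $1_V\neq\gamma\in\Irr(V)$. Let $T$ be the preimage of $H_\gamma$ in $G$. Then $D\leq T$, and Lemma \ref{defect}(b) provides an irreducible constituent $\varphi$ of $\chi_T$ with
$$
(|G:T|\varphi(1))_p\leq\chi(1)_p.
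$$
We view $\varphi$ as a character of $H_\gamma$ and take $\hat\gamma$ as in \eqref{split}. By Lemma \ref{twist}, applied in $H$, the character $\xi=(\hat\gamma\varphi)^H$ is irreducible, $\Ker\xi<\bar K\cap H$, and $\xi(1)\geq m\chi(1)$, where $m$ is the size of the orbit of $\gamma$ under $\bar K\cap H$. Since $[V,R]=V$, the $r$-group $\bar R$ does not fix $\gamma$. Thus $m\geq r$.

Finally, $\xi^{\bar G}$ has degree $|G:T|\varphi(1)$, so it has an irreducible constituent $\psi$ with $\psi(1)_p\leq\chi(1)_p$. By Lemma \ref{up}, $\Ker\psi<\bar K$ and $\psi(1)\geq r\chi(1)$. The inflation of $\psi$ to $G$ improves $\chi$.
\end{proof}

\section{Proof of Theorem C}

The idea is the one behind Gasch\"utz's criterion for the existence of a faithful irreducible character: the socle must not contain too many copies of one module. We add to $G$ as many copies as a character of $p'$-degree allows, so that there is no room for a further copy coming from $K$.

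\begin{proof}[Proof of Theorem C]
Suppose that $\Gamma$ exists, and let $P\leq P^*\in\Syl_p(\Gamma)$. Then $P^*=(P^*\cap M)P$. Since $[M,K]=1$, the groups $G$ and $\Gamma$ have the same chief factors below $K$, and $P$ and $P^*$ have the same fixed points on them. By Theorem A, $K\leq F_{P^*}(\Gamma)$. So $K$ centralizes the $P$-relevant chief factors of $G$ below $K$. It also centralizes those above $K$, and hence $K\leq F_P(G)$.

Conversely, assume that $K\leq F_P(G)$. In particular, $K$ is solvable. Call a finite $G$-module \emph{admissible} if it has a $P$-invariant linear character whose kernel contains no nontrivial submodule. Submodules of admissible modules are admissible. Let $V_1,\dots,V_s$ represent the $G$-isomorphism classes of those chief factors of $G$ below $K$ that are centralized by $K$. Let $n_i\geq0$ be the largest integer such that $V_i^{n_i}$ is admissible. It exists, because the $G$-conjugates of the linear character embed an admissible module of prime exponent $q$ in a group of order $q^{|G|}$. Put
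$$
W=V_1^{n_1}\times\dots\times V_s^{n_s}.
$$
Each minimal submodule of $W$ lies in one of the displayed factors. So the product $\lambda\in\Irr(W)$ of suitable characters of these factors is $P$-invariant and has no nontrivial submodule in its kernel.

Let $S$ be the alternating group of degree $5$, and let $A$ be the direct product of $|G:K|$ copies of $S$, permuted regularly by $G/K$. Put $M=W\times A$ and $\Gamma=M\rtimes G$. Then $[M,K]=1$.

We first show that $K$ is the kernel of a member of $\Irr_{p'}(\Gamma)$. Choose $\alpha\in\Irr_{p'}(S)$ of degree $3$ or $4$. The faithful character $\alpha\times\dots\times\alpha$ of $A$ extends to a character $\hat\alpha$ of $\Gamma/WK\cong S\wr(G/K)$, by letting $G/K$ permute the tensor factors. The inertia group $\Gamma_\lambda=W\rtimes AG_\lambda$ has $p'$-index in $\Gamma$. Let $\hat\lambda$ be the extension of $\lambda$ to $\Gamma_\lambda$ that is trivial on $AG_\lambda$. Then $\beta=\hat\lambda^\Gamma\in\Irr_{p'}(\Gamma)$ and $AK\leq\Ker\beta$. By Gallagher's theorem, $\chi=\hat\alpha\beta\in\Irr_{p'}(\Gamma)$. Let $J=\Ker\chi$. Since $\chi_A$ is faithful, $J\cap A=1$, and so
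$$
K\leq J\leq C_\Gamma(A)=W\times K.
$$
Also $J\cap W$ is a submodule of $W$ contained in $\Ker\lambda$, so it is trivial. Hence $J=K$.

Now suppose that $\psi\in\Irr_{p'}(\Gamma)$ has kernel $Y<K$. Let $V=X/Y$ be a chief factor of $G$ with $X\leq K$. Then $W\times V$ is an abelian normal subgroup of $\Gamma/Y$, and it is centralized by $M$. The number of distinct irreducible constituents of $\psi_{W\times V}$ divides $\psi(1)$, so $P$ fixes one of them, say $\mu$. A $G$-submodule contained in $\Ker\mu$ lies in the kernel of every conjugate of $\mu$, and is therefore trivial because $\psi$ is faithful on $\Gamma/Y$. Thus $W\times V$ is admissible.

In particular, $\mu_V$ is nonprincipal and $P$-invariant, so $[V,P]<V$. If $V$ is a $p'$-group, then $C_V(P)>1$ by coprime action. If $V$ is a $p$-group, then $C_V(P)>1$ in any case. So $V$ is $P$-relevant, and $K$ centralizes it. Hence $V\cong V_i$ for some $i$, and $V_i^{n_i+1}$ is admissible. This contradicts the choice of $n_i$.
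\end{proof}

\section{Applications to Sylow normalizers, blocks and codegrees}

To translate Theorem A into a statement on Sylow normalizers, we need one more lemma.

\begin{lem}\label{norm}
Let $P\in\Syl_p(G)$ and $F=F_P(G)$. Then $N_F(P)$ is nilpotent.
\end{lem}

\begin{proof}
Write $N=N_F(P)$, and let $X/Y$ be a chief factor of $G$ with $X\leq F$. If it is $P$-relevant, then $F$ centralizes it, so $[N\cap X,N]\leq N\cap Y$. Otherwise $X/Y$ is a $p'$-group with $C_{X/Y}(P)=1$. Then $[N\cap X,P]\leq P\cap X\leq Y$, and hence $N\cap X=N\cap Y$. So intersecting $N$ with a chief series of $G$ through $F$ gives a central series of $N$.
\end{proof}

\begin{proof}[Proof of Corollary B]
The block of $\chi$ has defect group $P$. A character improving $\chi$ would have $p'$-degree, smaller kernel, and degree at least $2\chi(1)$. Either hypothesis rules this out, so $K\leq F_P(G)$ by Theorem A. The rest follows from $F_P(G)\leq O_{p',p}(\Sol(G))$ and Lemma \ref{norm}.
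\end{proof}

\begin{proof}[Proof of Corollary D]
Among the irreducible characters of height zero in the block, choose $\chi$ with minimal kernel. A character of the same block that improves $\chi$ would have height zero, by (ii). So Theorem \ref{nonnil} shows that $\Ker\chi$ is $p$-nilpotent, and $\Ker\chi\leq O_{p',p}(G)=1$.
\end{proof}

\begin{proof}[Proof of Corollary E]
Write $F=F_P(G)$. By Corollary B, $F$ contains the kernel of some $\chi\in\Irr_{p'}(G)$. Then $|G:F|_p\leq|G:\Ker\chi|_p=\cod(\chi)_p$, which proves (a).

We prove (b) by induction on $n$. Let $N=N_G(P)$. If $F=G$, then $N$ is nilpotent by Lemma \ref{norm}. Otherwise, let $L/F=F_{PF/F}(G/F)$. This group contains the Fitting subgroup of $G/F$, so $L>F$. By Corollary B, no member of $\Irr_{p'}(G)$ of largest degree has $L$ in its kernel. Hence $G/L$ has at most $n-1$ irreducible degrees prime to $p$. By induction, $NL/L=N_{G/L}(PL/L)$ has Fitting height at most $2n-3$. By Lemma \ref{norm}, applied to $G$ and to $G/F$, both $N\cap F$ and $(N\cap L)/(N\cap F)$ are nilpotent. So the Fitting height of $N$ is at most $2n-1$.
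\end{proof}

When $p$ does not divide $|G|$, Garrison's theorem (Corollary 12.21 of \cite{isa}) gives the bound $n$ in Corollary E(b). We do not know whether that bound holds for every $p$.

\end{document}
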